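# Universal Control of a One-Dimensional Bose Gas by Modulation of the Scattering Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A modulated scattering length drives atom pairs out of a Bose-Einstein condensate, and Gaussian theories predict that these pairs form a squeezed state. We determine what the same control can achieve in the exact $N$-body dynamics of a quasi-one-dimensional box, with every mode retained. For $N\geq3$, $N\neq4$, a non-negative scattering length prepares every state allowed by parity, to any accuracy. Any unitary on $S$ even Fock states with mode indices up to $\Lambda$ is realized with error $\delta$ in a time polynomial in $N$, $\Lambda$, $S$ and $1/\delta$. A single sinusoid already goes beyond Gaussian squeezing. When it is tuned to an even mode, the resonant dynamics closes exactly on two modes at any depletion. Pulses of duration $O(N\ln^2N)$ then give Ramsey interferometry with Heisenberg scaling. For even $N$, pulses of duration $O(N^3)$ give a NOON state and the Heisenberg limit itself. All of these statements come with proved error bounds.

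## 1. Introduction

Periodic modulation of the $s$-wave scattering length makes a condensate emit jets of paired atoms [1]. A phase jump of the drive partly reverses the emission [2], and parametrically excited pairs have been shown to be entangled [3].

Chih and Holland [4] analysed the modulation with time-dependent Hartree-Fock-Bogoliubov theory. They found that a sinusoidal drive squeezes one quasiparticle mode of a one-dimensional box, whose population grows as $\sinh^2\chi t$, and they proposed a Ramsey sequence to probe the pair correlations. They also suggested that shaped waveforms might produce other states of use in metrology. Related work has improved the reversal through Floquet and SU(1,1) echoes [5,6], studied the nonlinear loss of pair entanglement [7], and described resonant transfer between modes at the mean-field level [8]. These treatments rest on Gaussian or classical-field approximations. They do not decide which many-body states the scattering length can reach.

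Control theory does not settle the question either. Universal control of bosons is known in few-mode models with tunable one-body terms [9,10]. The general infinite-dimensional criteria [11–13], including those for singular interactions, require suitable non-resonant transitions. A recent criterion avoids this requirement when the control has rank one [14]. Here the control has infinite rank, and the free spectrum is highly resonant.

We show that the scattering length is nevertheless a universal control, and an efficient one (Theorem 2). For example, every even Fock state in the lowest $N$ modes can be prepared in a time polynomial in $N$, although there are exponentially many such states. We also carry the sinusoidal and Ramsey protocols of [4] through to complete depletion, with explicit constants (Theorem 1 and Sections 5 and 6). To our knowledge, neither result has been obtained before.

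Section 2 sets up the model, and Section 3 bounds the error made in averaging a contact interaction. Sections 4–6 treat the sinusoidal drive, squeezing and interferometry. Section 7 proves universal control.

## 2. Many-body model

We consider $N$ bosons of mass $m$ in a hard-wall box of length $L$, with transverse oscillator length $l_\perp$. Lengths are measured in units of $L/\pi$ and energies in units of $\hbar^2\pi^2/2mL^2$, and we set $\hbar=1$. The Hamiltonian is

$$
H(t)=K+g(t)W,\qquad K=\sum_{i}(-\partial_i^2-1),\qquad W=2\pi\sum_{i<j}\delta(x_i-x_j). \tag{1}
$$

For a scattering length $|a|\ll l_\perp$, the coupling is $g=2aL/\pi^2l_\perp^2$. The interaction is understood as a quadratic form, and the propagator exists for piecewise smooth $g$ [15].

The modes $\phi_j=\sqrt{2/\pi}\,\sin jx$ have annihilation operators $a_j$ and occupations $n_j$. The condensate $\Phi$ has all atoms in mode 1. Reflection about the centre of the box is conserved, so we work in the even sector $\mathcal H$. This sector contains $\Phi$ and the interacting ground state, and it is spanned by the Fock states with $\sum_j(j-1)n_j$ even. On $\mathcal H$ the eigenvalues of $K$ are even integers, so $e^{-i\pi K}=1$.

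Following Gaudin [16], we extend each wavefunction to be odd and $2\pi$-periodic in every coordinate. Let $f_{\mathbf k}$, $\mathbf k\in\mathbb Z^N$, be the normalized plane waves. Let $\Gamma$ be the group of signed permutations, and let $\epsilon(\gamma)$ be the product of the signs in $\gamma$. The Fock state with atoms in modes $|k_1|,\dots,|k_N|$ is

$$
|\mathbf k\rangle=\Big(|\Gamma|\prod_j n_j!\Big)^{-1/2}\sum_{\gamma\in\Gamma}\epsilon(\gamma)f_{\gamma\mathbf k}. \tag{2}
$$

Introduce the $2N(N-1)$ *roots* $R=\{\pm e_i\pm e_j:i<j\}$, and let $R_+$ contain one root from each pair $\pm\alpha$. The interaction becomes

$$
W=\sum_{\alpha\in R_+}w_\alpha,\qquad w_\alpha f_{\mathbf k}=\sum_{j\in\mathbb Z}f_{\mathbf k+j\alpha}.
$$

We call the numbers $\alpha\cdot\mathbf k$ the *pair momenta* of $\mathbf k$. A collision moves $\mathbf k$ along a *chain* $\mathbf k+\mathbb Z\alpha$. If it changes $\alpha\cdot\mathbf k$ from $p$ to $p'$, it changes $K$ by $(p'^2-p^2)/2$.

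For $p'\equiv p\pmod 2$, define

$$
T_{p',p}f_{\mathbf k}=\sum_{\alpha\in R:\ \alpha\cdot\mathbf k=p}f_{\mathbf k+(p'-p)\alpha/2}. \tag{3}
$$

These operators commute with $\Gamma$ and obey $T_{p',p}^\dagger=T_{p,p'}$. On $\mathcal H$ they are even in each index, because the reflection that reverses a root has $\epsilon=1$. The diagonal operator $T_{p,p}$ counts the pair momenta equal to $p$.

The part of $W$ that raises $K$ by an even integer $\nu$ is

$$
W_\nu=\tfrac12\sum_{p'^2-p^2=2\nu}T_{p',p}. \tag{4}
$$

The corresponding part of $w_\alpha$ has at most two nonzero entries, equal to 1, in each row and column. Its norm is therefore at most 2, and $\|W_\nu\|\leq2N^2$. For $\nu=0$,

$$
W_0=|R|-\tfrac12T_{0,0}=2N(N-1)-\tfrac12\sum_jn_j(n_j-1). \tag{5}
$$

## 3. Averaging the contact interaction

The usual rotating-wave estimates involve $\|W\|$, which is infinite. We instead use the fact that free motion smooths the contact singularity, in the manner of Kato [17]. Write $W(t)=e^{iKt}We^{-iKt}$, and likewise $w_\alpha(t)$.

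**Lemma 1.** *Let $|g(t)|\leq\bar g$ on $[0,\pi]$, with $\bar gN^2\leq1/100$. Let $U$ be the exact propagator over this interval, and put $A=\int_0^\pi g(t)W(t)\,dt$. Then, in operator norm on $\mathcal H$,*

$$
\|U-e^{-iA}\|\leq550\,N^3\bar g^2. \tag{6}
$$

*Proof.* We work with all plane waves on which $K$ is even. First cut off each $w_\alpha$ to $|\alpha\cdot\mathbf k|\leq p_c$. Then $w_\alpha=\sigma_\alpha^\dagger\sigma_\alpha$, where $\sigma_\alpha$ sums the retained Fourier coefficients along each chain.

Define $F_\alpha\psi=\sigma_\alpha e^{-iKt}\psi$, regarded as an element of $L^2([0,\pi];\ell^2)$. The operator $F_\alpha^\dagger F_\alpha$ is $\pi$ times the zero-frequency part of $w_\alpha$, so $\|F_\alpha\|^2\leq2\pi$.

Next let $G_{\alpha\beta}$ be the integral operator with kernel $\Theta(t-t')\sigma_\alpha e^{-iK(t-t')}\sigma_\beta^\dagger$, where $\Theta$ is the step function. For $|\tau|<\pi$, the Fourier series of a square wave gives

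$$
\Theta(\tau)e^{-iK\tau}=\tfrac12e^{-iK\tau}+\frac1\pi\sum_{\Omega\ \mathrm{odd}}\frac{e^{-i\Omega\tau}}{i(K-\Omega)} .
$$

The first term contributes $\frac12F_\alpha F_\beta^\dagger$, which has norm at most $\pi$. The second is block diagonal in the orthonormal basis $e^{-i\Omega t}/\sqrt\pi$, with blocks $-i\sigma_\alpha(K-\Omega)^{-1}\sigma_\beta^\dagger$.

On a chain, each energy occurs at most twice, and levels $j$ steps apart differ by at least $2j^2$. Also $|K-\Omega|\geq1$. Summing separately over the levels above and below $\Omega$, we obtain

$$
\big\|\sigma_\alpha|K-\Omega|^{-1/2}\big\|^2\leq\sup_{\rm chains}\sum_{\mathbf k}\frac1{|K(\mathbf k)-\Omega|}\leq4\sum_{j\geq0}\frac1{1+2j^2}<6.6 .
$$

Hence $\|G_{\alpha\beta}\|<10$.

The term of the Dyson series labelled by the roots $\alpha_1,\dots,\alpha_n$ is

$$
(-i)^nF_{\alpha_1}^\dagger\,g\,G_{\alpha_1\alpha_2}\,g\cdots G_{\alpha_{n-1}\alpha_n}\,g\,F_{\alpha_n},
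$$

and its norm is at most $2\pi\,10^{n-1}\bar g^n$. The corresponding term of $e^{-iA}$ has norm at most $(2\pi\bar g)^n/n!$. For $n\geq2$, the sum of these two bounds is less than $(10\bar g)^n$.

If $\alpha\cdot\beta=0$, then $w_\alpha(t)$ commutes with $w_\beta(t')$. Tuples of mutually orthogonal roots therefore make the same total contribution to both series. A root is non-orthogonal to $4N-7$ members of $R_+$, so at most $\binom n24N^{2n-1}$ tuples remain. With $\kappa=10\bar gN^2\leq1/10$,

$$
\|U-e^{-iA}\|\leq\frac4N\sum_{n\geq2}\binom n2\kappa^n=\frac{4\kappa^2}{N(1-\kappa)^3}\leq550N^3\bar g^2 .
$$

Finally, let $p_c\to\infty$. The cut-off versions of $A$ are uniformly bounded and converge strongly. By the Cauchy-Schwarz inequality on each chain, the cut-off interactions are infinitesimally form-bounded by $K$, uniformly in $p_c$. They also converge to $W$ in norm as maps between the Sobolev spaces $H^1$ and $H^{-1}$. The identity $d\langle H\rangle/dt=\dot g\langle W\rangle$ bounds the solutions uniformly in $H^1$, and Duhamel's formula then gives strong convergence of the propagators. The bound (6) survives these limits. ∎

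## 4. Dynamics under a sinusoidal drive

Choose an even mode $\ell$ and drive at its pair resonance:

$$
g(t)=g_0+g_1\cos(\omega t+\theta),\qquad \omega=2(\ell^2-1). \tag{7}
$$

We use the spin operators $J_+=a_\ell^\dagger a_1$ and $J_z=(n_\ell-n_1)/2$.

**Theorem 1.** *Suppose $\bar g=|g_0|+|g_1|\leq1/(100N^2)$. Let $\psi\in\mathcal H$ be a unit vector in which only modes $1$ and $\ell$ are occupied. Then, for every positive integer $M$ and up to a phase independent of $\psi$,*

$$
\|U(M\pi)\psi-e^{-iM\pi H_2}\psi\|\leq550\,MN^3\bar g^2, \tag{8}
$$

*where*

$$
H_2=-g_0J_z^2+\tfrac12g_1\big(e^{-i\theta}J_+^2+e^{i\theta}J_-^2\big). \tag{9}
$$

*Proof.* For the drive (7),

$$
A/\pi=g_0W_0+\tfrac12g_1\big(e^{-i\theta}W_\omega+e^{i\theta}W_{-\omega}\big). \tag{10}
$$

We show that this operator leaves the two-mode space invariant. The pair momenta in that space have absolute values $0$, $2$, $\ell\pm1$ or $2\ell$. Absorption from the drive requires $p^2+4(\ell^2-1)$ to be a perfect square.

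- For $p=0$, this would make $\ell^2-1$ a square, which it is not.
- For $p=2\ell$, it would make $2\ell^2-1$ a square, but this number is $3$ modulo $4$.
- For $p=\ell\pm1$, the number is $5$ modulo $8$, so it is not a square.

Only $2\to2\ell$ remains, and this moves two atoms from mode 1 to mode $\ell$. Emission requires $p^2\geq4(\ell^2-1)$, which allows only the reverse process.

Since $\pi\int\phi_1^2\phi_\ell^2\,dx=1$, we have $W_\omega=J_+^2$ on the two-mode space. Equation (5) gives $W_0=\mathrm{const}-J_z^2$. Applying Lemma 1 on each of the $M$ intervals proves (8). ∎

The hard walls matter here. On a ring, a drive resonant with $(0,0)\to(\ell,-\ell)$ is equally resonant with $(\ell,\ell)\to(2\ell,0)$, so a depleted condensate cascades into further modes.

## 5. Squeezing up to macroscopic depletion

Take $g_0=\theta=0$ and $g_1>0$, and start from $\Phi$. Then $H_2$ is the two-axis countertwisting Hamiltonian [18]. Replacing $a_1$ by $\sqrt N$ would give the parametric amplifier of [4], with rate $\chi=g_1N$. We now bound the correction under $H_2$, writing $n=n_\ell$.

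Two applications of the Heisenberg equation give

$$
\frac{d^2\langle n\rangle}{dt^2}=g_1^2\langle[J_-^2,J_+^2]\rangle=\chi^2\big(4\langle n\rangle+2\big)-g_1^2\langle\rho\rangle, \tag{11}
$$

where $\rho=2N+4(N-1)n+12Nn^2-8n^3$. For $0\leq n\leq N$, we have $0\leq\rho\leq12N(n+1)^2$.

Let $c_n$ be the Fock amplitudes and put $y_n=(n+1)(n+3)$. The matrix element of $J_+^2$ from $n$ to $n+2$ is at most $N\sqrt{(n+1)(n+2)}$, and $y_{n+2}-y_n=4(n+3)$. Therefore

$$
\frac{d\langle y\rangle}{dt}\leq4\chi\sum_n\sqrt{y_ny_{n+2}}\,|c_nc_{n+2}|\leq4\chi\langle y\rangle .
$$

It follows that $\langle(n+1)^2\rangle\leq3e^{4\chi t}$.

The difference $z=\sinh^2\chi t-\langle n\rangle$ has zero initial data and satisfies $0\leq\ddot z-4\chi^2z\leq36\chi^2e^{4\chi t}/N$. Comparison with the solution $3e^{4\chi t}/N$ gives

$$
0\leq\sinh^2\chi t-\langle n\rangle\leq\frac{3e^{4\chi t}}N,\qquad
\frac1\chi\frac{d\langle n\rangle}{dt}\geq\sinh2\chi t-\frac{12e^{4\chi t}}N. \tag{12}
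$$

Thus the $\sinh^2$ law persists until a small, fixed fraction of the condensate is depleted.

The standard deviation of $H_2$ is conserved and is at most $\chi/\sqrt2$. The Mandelstam-Tamm relation $2\,\Delta n\,\Delta H_2\geq d\langle n\rangle/dt$ therefore gives, at the time when $e^{2\chi t}=N/48$,

$$
\Delta n\geq\frac1{\sqrt2}\Big(\frac N{192}-\frac{24}N\Big)\geq\frac N{300}\qquad(N\geq250). \tag{13}
$$

We reach this point at $t=M\pi$ by choosing $g_1=\ln(N/48)/(2\pi MN)$. By Theorem 1, the exact state then lies within

$$
\delta_1=14N\ln^2N/M \tag{14}
$$

of the two-mode state. The amplitude condition of the theorem holds whenever $\delta_1\leq1$.

## 6. Ramsey interferometry

Between two pulses, let mode $\ell$ acquire a phase $\varphi$ per atom, described by $e^{-i\varphi n}$. The readout is the probability $Q(\varphi)$ that at least one atom is found outside mode 1.

**Echo sequence.** Apply the pulse of Section 5, then the phase, then the same pulse with $\theta=\pi$. This is the SU(1,1) echo readout [19,20]. The second pulse reverses $H_2$ at any depletion, so the two-mode prediction is $Q=1-|\langle e^{-i\varphi n}\rangle|^2$.

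Let $n$ and $n'$ be independent samples of the occupation after the first pulse. For $|\varphi|\leq\pi/N$, the prediction obeys

$$
Q=\mathbb E\Big[2\sin^2\frac{\varphi(n-n')}2\Big]\geq\frac{4\varphi^2(\Delta n)^2}{\pi^2}.
$$

Each pulse changes $\sqrt Q$ from its predicted value by at most $\delta_1$. The exact dynamics therefore satisfies

$$
\sqrt{Q(0)}\leq2\delta_1,\qquad \sqrt{Q(\pi/N)}\geq\tfrac1{150}-2\delta_1. \tag{15}
$$

Fix $\delta_1=10^{-3}$, for example. A phase $\pi/N$ is then detected in a number of repetitions independent of $N$, using pulses of duration $O(N\ln^2N)$. This is Heisenberg scaling, for either parity of $N$.

**Full modulation depth.** A non-negative drive attains the optimal constant as well. Let $N$ be even and choose

$$
g(t)=\frac{1+\cos\omega t}{4M},\qquad0\leq t\leq M\pi. \tag{16}
$$

When $g_0=g_1$, the static and oscillating terms of (9) combine into one-axis twisting:

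$$
H_2=g_0\big(J_x^2-J_y^2-J_z^2\big)=2g_0J_x^2+\mathrm{const}.
$$

The pulse therefore realizes $e^{-i\pi J_x^2/2}$. For integer spin, this equals $e^{-i\pi/4}(1+ie^{-i\pi J_x})/\sqrt2$, as in the scheme of Mølmer and Sørensen [21]. Up to a global phase, the exact state after the pulse lies within $\delta_2=140N^3/M$ of

$$
\big(|n_1=N\rangle+i(-i)^N|n_\ell=N\rangle\big)/\sqrt2 . \tag{17}
$$

For $M\geq50N^2$ this follows from Theorem 1, and for smaller $M$ the bound is trivial.

After the phase and a second identical pulse, the predicted amplitude of $\Phi$ has modulus $|1-e^{-iN\varphi}|/2$. Hence

$$
\big|Q(\varphi)-\cos^2(N\varphi/2)\big|\leq2\delta_2. \tag{18}
$$

The same bound holds for a dark interval $\Delta t$ at $g=0$, with $\varphi=\omega\Delta t/2$. These fringes are $N/2$ times narrower than the Gaussian Ramsey fringes, and their visibility approaches one.

For the phase shift $e^{-i\varphi n}$, the exact $Q$ is a trigonometric polynomial of degree at most $N$. Bernstein's inequality then bounds the error in its slope by $2N\delta_2$. At $\varphi=\pi/2N$, and for $\delta_2<1/4$,

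$$
\Delta\varphi=\frac{\sqrt{Q(1-Q)}}{|Q'|}\leq\frac1{N(1-4\delta_2)}. \tag{19}
$$

No state of $N$ atoms can do better than $1/N$ [22].

## 7. Arbitrary states in polynomial time

We now allow the frequency, phase and amplitude of the drive to change during the sequence.

**Theorem 2.** *Let $N\geq3$, $N\neq4$, and $0<g_{\max}\leq1$. Let $\mathcal S$ be a set of $S$ even Fock states in which only modes $j\leq\Lambda$ are occupied. Let $V$ be any unitary on their span, and let $0<\delta<1$. There is a piecewise sinusoidal waveform with $0\leq g(t)\leq g_{\max}$ and duration at most*

$$
(N\Lambda S/\delta)^c/g_{\max}
$$

*whose exact propagator satisfies $\|U\psi-V\psi\|\leq\delta$ for every unit vector $\psi$ in the span. The exponent $c$ is an absolute constant. The drive frequencies are at most polynomial in $\Lambda$.*

Truncating Fock expansions shows that any unit vector of $\mathcal H$ can be steered arbitrarily close to any other. Parity is thus the only obstruction to reaching a state from the ideal or the interacting condensate. In particular, any known excitation created by a modulation can be undone by a further modulation.

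The proof first isolates the collisions $T_{p',p}$. It then uses two successive collisions to give a chosen Fock state a high-momentum tag that no other state shares.

### 7.1 Efficient operators

Below, "polynomial" means bounded by a fixed power of $N\Lambda S$. We call an operator $X$ *efficient* if its norm is polynomial and the following holds for both $B=X+X^\dagger$ and $B=i(X-X^\dagger)$. For each real $t$ and each $0<\eta<1$, some allowed waveform realizes $e^{-itB}$ to within $\eta$ in operator norm. Its duration must be at most a fixed power of $N\Lambda S(1+|t|)/\eta$, divided by $g_{\max}$.

Besides taking adjoints, three standard operations preserve efficiency [23]:

1. A linear combination of polynomially many terms, with polynomial coefficients. The Lie-Trotter formula with $r$ steps has error at most $t^2(\sum_j\|B_j\|)^2/r$.
2. A commutator. The product $e^{-i\tau B}e^{-i\tau B'}e^{i\tau B}e^{i\tau B'}$ differs from $e^{-\tau^2[B,B']}$ by $O(\tau^3(\|B\|+\|B'\|)^3)$.
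3. Conjugation by $e^{i\tau C}$, where $C$ is efficient and Hermitian and $|\tau|\leq2\pi$.

Each operation increases the exponent in the duration. We nest them only a fixed number of times.

Every $W_\nu$ is efficient. For $t\geq0$, apply a drive $g_0[1+\cos(\nu t'+\theta)]$ with $g_0=t/M\pi$ for a time $M\pi$. By Lemma 1, this realizes evolution for time $t$ under $W_0+\frac12(e^{-i\theta}W_\nu+\mathrm{h.c.})$, with error $O(N^3t^2/M)$. The amplitude conditions hold once $M\geq t/g_{\max}+64N^2t$.

A constant drive similarly realizes $W_0$. By (5), $W_0$ has integer spectrum, so its evolution is $2\pi$-periodic and negative times are also available. The Lie-Trotter formula now removes $W_0$ from the first Hamiltonian. Varying $\theta$ gives both signs of both Hermitian combinations of $W_\nu$.

### 7.2 Isolating one collision

**Lemma 2.** *Let $|p|,|p'|\leq2\Lambda'$, and let $P\geq10\Lambda'^2$, where $p$, $p'$ and $P$ have the same parity. Put $\nu=(P^2-p^2)/2$ and $\nu'=(P^2-p'^2)/2$. On states of $\mathcal H$ with all modes at most $\Lambda'$,*

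$$
[W_{-\nu'},W_\nu]=\mu_p\mu_{p'}T_{p',p}, \tag{20}
$$

*where $\mu_0=1$ and $\mu_p=2$ otherwise.*

*Proof.* A transition $b\to b'$ in $W_\nu$ requires $b'^2-P^2=b^2-p^2$. The right side has modulus at most $4\Lambda'^2<2P-1$. Hence $|b'|=P$ and $|b|=|p|$, so $W_\nu$ acts as $\mu_pT_{P,p}$.

Suppose this collision occurred along $\alpha$. Every root $\beta\neq\pm\alpha$ has $|\alpha\cdot\beta|\leq1$, so its new pair momentum has modulus at most $P/2+3\Lambda'\leq0.8P$. But $W_{-\nu'}$ requires a squared pair momentum of at least $P^2-p'^2\geq0.96P^2$. It can therefore act only along $\pm\alpha$, where it acts as $\mu_{p'}T_{p',P}$.

The product is $\mu_p\mu_{p'}T_{p',p}$. The product in the opposite order vanishes, because $W_{-\nu'}$ annihilates the initial state. ∎

Thus each $T_{p',p}$ has an efficient substitute on any polynomial range of modes. The adjoint of this substitute is the substitute for $T_{p,p'}$.

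### 7.3 Addressing one Fock state

**Lemma 3.** *Let $\alpha=e_1+e_2$. Suppose that $|\mathbf k\rangle$ and $|\mathbf k'\rangle$ belong to $\mathcal S$, up to sign, where $\mathbf k'=\mathbf k+j\alpha$ and $|j|\leq2$. There is an efficient operator $Z$ such that, on the span of $\mathcal S$, $Z$ acts as $|\mathbf k'\rangle\langle\mathbf k|$ and $Z^\dagger$ acts as $|\mathbf k\rangle\langle\mathbf k'|$.*

*Proof.* Put $\beta=e_1+e_3$ and $u=100\Lambda$. Define

$$
p=\alpha\cdot\mathbf k,\quad p'=\alpha\cdot\mathbf k',\quad q=p+2u,\quad r=\beta\cdot\mathbf k+u,\quad r'=r+20u,
$$

and

$$
Y=[T_{r',r},T_{q,p}],\qquad Y'=[T_{r',r},T_{q,p'}],\qquad\mathbf h=\mathbf k+u\alpha+10u\beta .
$$

*Tagged states.* States in $\mathcal S$ have pair momenta at most $2\Lambda$. They are therefore annihilated by $T_{r',r}$, $Y^\dagger$ and $Y'^\dagger$. When $Y$ or $Y'$ acts on them, the first collision displaces the wavevector by about $u$ times a root. The second collision needs a pair momentum near $u$, so its root has inner product 1 with the first.

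All such pairs of roots are related by $\Gamma$. Every resulting Fock state can therefore be written as $|\tilde{\mathbf h}\rangle$, with

$$
\tilde{\mathbf h}=\tilde{\mathbf k}+u(11,1,10,0,\dots,0),\qquad|\tilde k_i|\leq3\Lambda. \tag{21}
$$

We call these states *tagged*. Their pair momenta have absolute values within $6\Lambda$ of $0$, $u$, $9u$, $10u$, $11u$, $12u$ or $21u$. Only $\beta$ gives a value near $21u$, and only $\alpha$ gives a value near $12u$. No value is near $2u$.

*The large pair momenta identify a tagged state.* The values near $12u$ and $21u$ determine $\tilde k_1+\tilde k_2$ and $\tilde k_1+\tilde k_3$. The values near $u$ have offsets $\tilde k_1-\tilde k_3$ and $\tilde k_2\pm\tilde k_i$ for $i\geq4$. The sum of these offsets is

$$
2(\tilde k_1+\tilde k_2)-(\tilde k_1+\tilde k_3)+(2N-8)\tilde k_2 . \tag{22}
$$

Since $N\neq4$, this determines $\tilde k_2$, and hence $\tilde k_1$ and $\tilde k_3$. The remaining offsets then give the multiset of the $|\tilde k_i|$, $i\geq4$. So the pair momenta above $u/2$ determine the Fock state.

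*The tag can be removed in only one way.* The operator $T_{p,q}$ annihilates tagged states, so $Y^\dagger$ acts on them as $T_{p,q}T_{r,r'}$. The first collision can occur only along $\beta$, and the second only along $\alpha$. The same is true of $Y'^\dagger$. Both operators thus map tagged states to states whose pair momenta are all below $u/2$.

In particular, $Y^\dagger f_{\mathbf h}=f_{\mathbf k}$ and $Y'^\dagger f_{\mathbf h}=f_{\mathbf k'}$. By (2),

$$
Y^\dagger|\mathbf h\rangle=\lambda|\mathbf k\rangle,\qquad Y'^\dagger|\mathbf h\rangle=\lambda'|\mathbf k'\rangle,\qquad\lambda,\lambda'\geq1. \tag{23}
$$

The inequalities hold because tagging moves three atoms into distinct empty modes, which cannot increase $\prod_jn_j!$.

*Selecting the tag.* At most $D=2S(2N^2)^2$ tagged states occur when $Y$ and $Y'$ act on $\mathcal S$. Consider the diagonal operator

$$
C=\sum_{u/2<b\leq22u}\theta_bT_{b,b},\qquad\theta_b\in\{1,\dots,D+1\},
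$$

and let $C_{\mathbf h}$ be its value on $|\mathbf h\rangle$. For any other tagged state, having the value $C_{\mathbf h}$ is a nontrivial linear condition on the $\theta_b$. It excludes at most a fraction $1/(D+1)$ of the choices. We can therefore choose the $\theta_b$ so that none of the other tagged states that occur has this value.

The eigenvalues of $C$ are integers in $[0,I)$, where $I=2N^2(D+1)+1$. Define

$$
X=\frac1I\sum_{l=0}^{I-1}e^{2\pi il(C-C_{\mathbf h})/I}\,Y\,e^{-2\pi ilC/I}.
$$

The operator $C$ vanishes on states whose pair momenta are below $u/2$. Hence $X=|\mathbf h\rangle\langle\mathbf h|Y$ on $\mathcal S$, while $X^\dagger$ annihilates $\mathcal S$. On the tagged states that occur, $X^\dagger=Y^\dagger|\mathbf h\rangle\langle\mathbf h|$. By (23), the operator

$$
Z=\frac{[Y'^\dagger,X]}{\lambda\lambda'}
$$

and its adjoint have the stated actions.

*Efficiency.* Each term of $Z$ or $Z^\dagger$ contains four off-diagonal factors $T$, and each factor changes a mode index by at most $10u$. Starting from $\mathcal S$, no mode above $\Lambda'=41u$ is ever visited.

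Replace every $T$ by its substitute from Lemma 2 for this $\Lambda'$. The substitute for $C$ is Hermitian and agrees with $C$ on the invariant subspace of modes at most $\Lambda'$. Their exponentials therefore agree there too. The actions of $Z$ and $Z^\dagger$ on $\mathcal S$ are unchanged. The new $Z$ is built from the $W_\nu$ by a fixed number of nested operations from Section 7.1, so it is efficient. ∎

### 7.4 Proof of Theorem 2

Every even Fock state is connected to $\Phi$ by moves of the kind allowed in Lemma 3, with the two atoms labelled 1 and 2 chosen freely.

- If two atoms are excited, lower both of their modes by one, using $j=-1$.
- If only one atom is excited, parity places it in an odd mode $k\geq3$. Use $j=-2$ to take $(k,1)$ to $(k-2,-1)$.

Each move lowers $\sum_i|k_i|$ by 2 and keeps all modes at most $\Lambda$. Add these paths to $\mathcal S$, and extend $V$ by the identity. The enlarged set is a connected graph with $S'\leq N\Lambda S$ vertices.

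By Lemma 3, the Hamiltonians $zZ+\bar zZ^\dagger$ leave the span of this set invariant. They generate any rotation on an edge and, for $j=0$, any phase on a vertex.

Choose a spanning tree and one of its leaves. At most $S'-1$ edge rotations concentrate the corresponding column of $V$ on that leaf. Remove the leaf and repeat, then correct the phases. This writes $V$ as a product of at most $S'^2$ of the available operations.

Realize each operation to accuracy $\delta/S'^2$. The errors add, because the ideal operations preserve the span and the exact propagators are unitary. The total duration has the stated form. The frequencies are those of Lemma 2, and choosing the smallest allowed $P$ makes them $O(\Lambda^4)$. ∎

### 7.5 Ring geometry

Theorem 2 also holds on a ring, for every $N\geq3$. The states are now zero-momentum Fock states symmetrized under $\mathbf k\to-\mathbf k$, and $\Lambda$ bounds $|k_i|$.

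Take $K=\sum_ik_i^2$, which is even at zero momentum, and keep only the roots $e_i-e_j$. Let $\Gamma$ be generated by the permutations and overall inversion, with $\epsilon=1$. Lemmas 1 and 2 are unchanged, and $W_0$ still has integer spectrum.

In Lemma 3, use $\alpha=e_1-e_2$ and $\beta=e_1-e_3$. The pair momenta near $12u$, $21u$ and $u$ give $\tilde k_1-\tilde k_2$, $\tilde k_1-\tilde k_3$ and the differences $\tilde k_i-\tilde k_2$ for $i\geq4$. Together with $\sum_i\tilde k_i=0$, these identify the state. Again $\lambda,\lambda'\geq1$, because any symmetry fixing $\mathbf h$ fixes $\beta$ and $\alpha$, and hence fixes $\mathbf k$ and $\mathbf k'$. In Section 7.4, move the largest and smallest momenta inward by one unit.

For even $N$, the entire condensate can therefore be converted in polynomial time into the twin Fock state $|n_\ell=n_{-\ell}=N/2\rangle$.

## 8. Conclusion

The control that squeezes one quasiparticle mode in Gaussian theory is universal for the exact one-dimensional gas, within the sector fixed by symmetry. Its cost is polynomial in the atom number, the highest mode used and the number of Fock states involved. In a box, a single sinusoid already realizes one-axis or two-axis twisting at any depletion, and a two-pulse Ramsey sequence approaches the Heisenberg limit.

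The error bounds require weak coupling, $|g|N^2\leq1/100$, so they do not cover the large condensates simulated in [4]. They also assume a known atom number and no losses. The exponent in Theorem 2 is large, and we have not optimized it or the numerical constants. Practical use would begin with the explicit pulse (16) in a few-atom trap.

The proof of Theorem 2 does not cover four atoms in a box, where the coefficient in (22) vanishes. We have not treated two or three dimensions, where the contact interaction must be renormalized. Extending the control result to those geometries, and the time bounds to fixed $gN$, remain open problems.
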